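\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.1cm,top=1.8cm,right=2.1cm,bottom=2.2cm,letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{On steady Navier-Stokes flows past a rigid obstacle\\ with arbitrarily large lift-to-drag ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-12mm}

\begin{abstract}
\noindent
We study the force exerted on a fixed three-dimensional obstacle by a steady viscous incompressible flow which is uniform at infinity. We prove that the ratio between lift and drag can be arbitrarily large: for every $N$ there are a smooth obstacle, diffeomorphic to a ball, and a solution of the unforced Navier-Stokes equations with the no-slip condition whose lift exceeds $N$ times its drag. The proof has two parts. First, whenever the residual of an approximate flow acts as a friction, its resultant is shown to be, up to an arbitrarily small error, the force exerted by an exact flow on some obstacle. Second, such an approximate flow is built from a boundary layer, a bound vortex and a viscous trailing wake.
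\end{abstract}

\section{Introduction}

A wing is useful because the force that it receives from the air is almost perpendicular to the oncoming stream. The classical explanation, due to Kutta, Joukowski and Prandtl, combines an inviscid flow with circulation, a thin viscous layer and a sheet of trailing vortices \cite{batchelor,prandtl}. This theory is formal, and one would like to know whether the equations of a viscous fluid really have solutions with this property.

We call \textit{obstacle} the image $K$ of the closed unit ball under a smooth diffeomorphism of $\R^3$, and we put $\Omega=\R^3\setminus K$. Given a viscosity $\eta>0$, the steady flow past $K$ is described by
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&-\eta\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \nabla\cdot u=0\ \ \text{ in }\ \Omega,\\
&u=0\ \ \text{ on }\ \partial K,\qquad u\to e_1\ \ \text{ at infinity}.
\end{aligned}
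\right.
\end{equation}
By a \textit{solution} we mean a weak solution with $\nabla u\in L^2(\Omega)$ and $u-e_1\in L^6(\Omega)$. Solutions exist for every $K$ and $\eta$, are smooth, and tend uniformly to $e_1$, see \cite{leray} and \cite[Chapter X]{galdi}. The force $F_K(u)$ on the obstacle is the integral of the normal stress over $\partial K$. Equivalently, as in \cite[Proposition 4.1]{sperone},
\begin{equation}\label{force}
F_K(u)\cdot e_i=-\int_\Omega\big[\eta\,\nabla u\cdot\nabla q_i+(u\cdot\nabla)u\cdot q_i\big],
\end{equation}
where $q_i$ is any smooth, compactly supported solenoidal field equal to $e_i$ near $K$. The \textit{drag} and the \textit{lift} are $\mathcal D_K(u)=F_K(u)\cdot e_1$ and $\mathcal L_K(u)=F_K(u)\cdot e_3$.

The available quantitative results on these forces are mostly upper bounds. Sperone \cite{sperone} estimates drag and lift in a channel for small inflows. Gazzola \& Sperone \cite{gazspe} give thresholds below which a symmetric planar obstacle has no lift, and Kumar \& Garaud \cite{kumar} bound the drag of a plate aligned with the stream. In the Stokes approximation the force can often be computed, but the lift is modest: by formula \eqref{oberbeck} below, the lift-to-drag ratio of an ellipsoid never exceeds $1/(2\sqrt2)$. At large Reynolds numbers, Leray's existence proof does not locate the solution. Steady Prandtl expansions have been justified along flat walls \cite{gvm,guoiyer,iyermasmoudi}, but those results do not cover a body of finite size together with its wake. To our knowledge, it was not known whether \eqref{ns} allows the lift to be much larger than the drag.

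The main goal of this article is to show that it does. In Theorem \ref{main} we prove that, for every $\eta>0$,
\begin{equation}\label{sup}
\sup\left\{\frac{\mathcal L_K(u)}{\mathcal D_K(u)}\ \Big|\ K\text{ is an obstacle and }u\text{ solves \eqref{ns}}\right\}=+\infty .
\end{equation}
The obstacles are designed for this purpose. Each is a connected lattice of small ellipsoids and thin rods, dense along a long cambered strip and very sparse elsewhere.

The first step replaces the equations by an inequality. For a smooth solenoidal field $u$ and a scalar $p$, consider the \textit{residual}
\begin{equation}\label{res}
\cR=\eta\Delta u-(u\cdot\nabla)u-\nabla p .
\end{equation}
If $\cR$ points everywhere nearly in the direction of $u$, then $\cR=Mu$ for a nearly scalar positive matrix field $M$, so that $u$ solves a Brinkman system. Such systems arise by homogenization of small particles \cite{allaire,dgr,hms}. A degenerate solution, however, need not persist under this approximation, and we have no spectral information on our flows. We overcome this by making the shape of the particles an unknown, which depends on finitely many averages of the velocity. The idea is adapted from feedback control by determining functionals \cite{azouani,foiasprodi}, and leads to Theorem \ref{realization}.

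The second step is the construction of a flow satisfying the inequality, for which $\int\cR$ is almost vertical. The two requirements are compatible because the lift is carried by a very thin core, in which the fluid is almost at rest and seeps upwards. We use strict differential inequalities for the Prandtl equation (see \cite{oleinik} for comparison methods), Prandtl's transposition theorem, and the impulse form of the equations \cite{oseledets}. The trailing vortices have a large circulation compared with $\eta$ and cannot be treated as a perturbation. They are described by a planar Navier-Stokes flow, whose decay is known from Gallay \& Wayne \cite{gallaywayne}.

The paper is arranged as follows. Section \ref{tools} contains a homogenization lemma and some estimates for thin wakes. In Section \ref{bvp} we pass from approximate flows to solutions of \eqref{ns}. The lifting flow is built in Section \ref{construction}, and \eqref{sup} is deduced in Section \ref{forces}.

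\section{Analytic tools}\label{tools}

We write $\la x\ra=(1+x^2)^{1/2}$, and $f\simeq g$ when the ratio $f/g$ lies between two positive constants. The space of solenoidal fields in $L^6(\R^3)$ with gradient in $L^2(\R^3)$ is denoted by $\mathcal V$. For a bounded open set $O$, $V(O)$ is the space of solenoidal fields of $H^1_0(O)$, extended by zero. If $O$ is connected and has the cone property, then every $f\in L^2(O)$ with zero mean is the divergence of a field of $H^1_0(O)$ with norm at most $C\|f\|_2$, and smooth compactly supported fields are dense in $V(O)$, see \cite[Sections III.3--III.4]{galdi}. The first fact allows us to restore the divergence after a cut-off.

\subsection{Obstacles with prescribed friction}

In this subsection $\eta=1$. The \textit{resistance matrix} $R_T$ of a compact set $T$ is defined by
$$
\xi\cdot R_T\,\xi=\min\left\{\|\nabla g\|_2^2\ |\ g\in\mathcal V,\ g=\xi\text{ on }T\right\}.
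$$
If $T$ is the image of the closed unit ball under a positive symmetric matrix $B$, Oberbeck's formula \cite[Section 5-11]{happel} states that
\begin{equation}\label{oberbeck}
R_T^{-1}=\frac1{16\pi}\int_0^\infty\frac{I+B^2(B^2+tI)^{-1}}{\sqrt{\det(B^2+tI)}}\,dt .
\end{equation}
The map $B\mapsto R_T$ is homogeneous of degree one and equals $6\pi I$ at $B=I$. Its differential there is $\dot B\mapsto\frac{6\pi}5\big(2(\operatorname{tr}\dot B)I-\dot B\big)$, which is invertible. Hence, for some $\kappa_0\in(0,1)$, it has a smooth right inverse $M\mapsto B(M)$ on the open cone
$$
\mathcal M=\{m\widehat M\ |\ m>0,\ \widehat M\text{ symmetric},\ |\widehat M-I|<\kappa_0\}.
$$
The next lemma is a version with parameters of the homogenization results in \cite{allaire,hms}.

\begin{lemma}\label{holes}
Let $c\mapsto M_c\in C(\overline{B_\rho};\mathcal M)$ be continuous on a closed ball of $\R^k$, and fix finitely many smooth solenoidal fields $\varphi$. For large $n$ there are obstacles $K_{n,c}\subset B_{\rho+1}$, obtained from a single obstacle through diffeomorphisms which depend continuously on $c$, and for each $\varphi$ there are fields $\zeta_{n,c}\in V(B_{\rho+2})$, such that:
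\begin{itemize}
\item[(i)] $\zeta_{n,c}=\varphi$ on $K_{n,c}$ and, uniformly in $c$, $\|\nabla\zeta_{n,c}\|_2\le C$ and $\|\zeta_{n,c}\|_4\to0$;
\item[(ii)] if $c_n\to c$, and if $\psi_n\rightharpoonup\psi$ in $H^1(B_{\rho+2})$ are solenoidal and vanish on $K_{n,c_n}$, then
$$
\int\nabla\psi_n\cdot\nabla\zeta_{n,c_n}\longrightarrow-\int_{B_\rho}M_c\varphi\cdot\psi .
$$
\end{itemize}
\end{lemma}

\begin{proof}
Put $h=1/n$. Let $y_j$ be the points of $h\mathbb Z^3\cap B_\rho$ and $Q_j$ the cubes of side $h$ centered at them. The ellipsoid $T_j=y_j+h^3B(M_c(y_j))\overline{B_1}$ has resistance $h^3M_c(y_j)$. Let $g_j$ be the minimizer for $T_j$ and the vector $\varphi(y_j)$. Then $\|\nabla g_j\|_2^2=O(h^3)$ and
\begin{equation}\label{EL}
\int\nabla g_j\cdot\nabla g=h^3M_c(y_j)\varphi(y_j)\cdot\xi\qquad\text{whenever }g\in\mathcal V\text{ and }g=\xi\text{ on }T_j .
\end{equation}
Cut off $g_j$ between the distances $h^2$ and $2h^2$ from $y_j$, and restore the divergence. Since $h^2/h^3\to\infty$, the gradient changes by $o(h^{3/2})$ in $L^2$, uniformly in $j$ and $c$. Then add a solenoidal field supported in a ball of radius $Ch^3$, equal to $\varphi-\varphi(y_j)$ on $T_j$, whose gradient is $O(h^{9/2})$ in $L^2$. Call the result $\widetilde\zeta_j$ and put $\widetilde\zeta_c=\sum_j\widetilde\zeta_j$. We have $\|\nabla\widetilde\zeta_c\|_2=O(1)$ and $\|\widetilde\zeta_c\|_2=O(h^2)$, so that (i) holds for the union of the ellipsoids.

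Let $m_j$ be the mean of $\psi_n$ on $Q_j$. Extend $\psi_n-m_j$ from the ball $B_{h/4}(y_j)$ to a field of $\mathcal V$ with Dirichlet norm at most $C\|\nabla\psi_n\|_{L^2(Q_j)}$. This field equals $-m_j$ on $T_j$, and \eqref{EL} gives
$$
\int\nabla\psi_n\cdot\nabla\widetilde\zeta_j=-h^3M_{c_n}(y_j)\varphi(y_j)\cdot m_j+o(h^{3/2})\,\|\nabla\psi_n\|_{L^2(Q_j)} .
$$
Summing over $j$ we obtain (ii) for the union of the ellipsoids.

It remains to connect them, for fixed $n$. Join the points $y_j$ by a tree of lattice segments. For $r>0$, let $K^r$ be an obstacle which contains the balls $B_{h^3}(y_j)$ and lies within distance $r$ of the union of these balls and the tree. Let $\Psi_c$ be the time-one flow of the vector field which equals $\log B(M_c(y_j))\,(\,\cdot-y_j)$ on $B_{h/4}(y_j)$, cut off inside $Q_j$. It maps each ball $B_{h^3}(y_j)$ onto $T_j$.

We may assume that $\varphi\in V(B_{\rho+2})$, by modifying it outside $B_{\rho+1}$. The field $\varphi-\widetilde\zeta_c$ vanishes on the ellipsoids, and curves have zero capacity. By the density result recalled above, $\varphi-\widetilde\zeta_c$ is a limit in $V(B_{\rho+2})$ of smooth fields vanishing near the ellipsoids and near the image of the tree. Each such field vanishes on $\Psi_{c'}(K^r)$ if $r$ and $|c'-c|$ are small. Since $\widetilde\zeta_c$ is continuous in $c$, compactness provides $r$ such that, for every $c$, some field $\zeta_{n,c}\in V(B_{\rho+2})$ within distance $1/n$ of $\widetilde\zeta_c$ equals $\varphi$ on $K_{n,c}\doteq\Psi_c(K^r)$.
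\end{proof}

\subsection{Flows generated by a momentum defect}

We use coordinates $(x,y,z)$. A prime denotes components or operators in the variables $(y,z)$, and $\mathbb P$ is the Leray projection. To a field $\Xi=\Xi_1e_1+\Xi'$, which we call a \textit{defect}, we associate
$$
v=-\mathbb P\Xi,\qquad u=e_1+v,\qquad s=v+\Xi_1e_1 .
$$
For a suitable pressure, the residual \eqref{res} of $u$ is
\begin{equation}\label{master}
\cR=(\partial_x-\eta\Delta)\Xi+(v\cdot\nabla\Xi_1)e_1+\Xi_1\partial_xs+\curl\Xi'\times s .
\end{equation}
Indeed, $\curl u=-\curl\Xi$ shows that $\cR=(\partial_x-\eta\Delta)\Xi+\curl\Xi\times v$ up to a gradient. Add to this the gradient of $\Xi_1v_1+\Xi_1^2/2$, which is $v_1\nabla\Xi_1+\Xi_1\nabla s_1$. Formula \eqref{master} then follows from the identities
$$
\curl(\Xi_1e_1)\times v=(v\cdot\nabla\Xi_1)e_1-v_1\nabla\Xi_1,\qquad\nabla s_1=\partial_xs+\curl\Xi'\times e_1 .
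$$

From now on $\delta=\sqrt\eta\le1$ and $Z=z/\delta$. For a \textit{plane} defect $\Xi=(\Xi_1,0,\Xi_3)(x,Z)$, the above formulas hold with
\begin{equation}\label{plane}
s=\delta\,\big(\mathsf A_\delta\partial_x\Xi_1+\mathsf B_\delta\partial_x\Xi_3,\ 0,\ \mathsf B_\delta\partial_x\Xi_1-\mathsf A_\delta\partial_x\Xi_3\big),
\end{equation}
where
$$
(\mathsf A_\delta g,\mathsf B_\delta g)(x,Z)=\frac1{2\pi}\iint\frac{(x-\bar x,\ \delta(Z-\bar Z))}{(x-\bar x)^2+\delta^2(Z-\bar Z)^2}\,g(\bar x,\bar Z)\,d\bar x\,d\bar Z .
$$

\begin{lemma}\label{thin}
Assume that, for all $i,j\ge0$,
$$
\int\sup_{|\bar x-x|\le\la x\ra/2}|\partial_x^i\partial_Z^jg(\bar x,Z)|\,dZ\le C_{ij}\la x\ra^{-1-i}.
$$
Then $|\partial_x^i\partial_Z^j(\mathsf A_\delta g,\mathsf B_\delta g)|\le C\la x\ra^{-7/8-i}$, uniformly in $\delta$. As $\delta\to0$, locally uniformly with all derivatives,
$$
\mathsf A_\delta g\to\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{\int g(\bar x,\bar Z)\,d\bar Z}{x-\bar x}\,d\bar x,\qquad
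\mathsf B_\delta g\to\frac12\int\operatorname{sgn}(Z-\bar Z)\,g(x,\bar Z)\,d\bar Z .
$$
\end{lemma}

\begin{proof}
Derivatives in $Z$ may be placed on $g$. Split the integral by a smooth even cut-off at $|\bar x-x|\simeq\la x\ra/2$, and in the inner part place the $x$-derivatives on $g$ as well. For fixed $\bar Z$, the second kernel has integral at most $1/2$ in absolute value. The first one is odd and bounded by $|x-\bar x|^{-1}$, so it is handled by the mean value theorem. The inner part is therefore $O(\la x\ra^{-1-i})$. In the outer part we differentiate the kernels and obtain
$$
C\int_{|\bar x-x|\ge\la x\ra/4}|x-\bar x|^{-1-i}\la\bar x\ra^{-1}d\bar x\le C\la x\ra^{-7/8-i}.
$$
The limits follow by dominated convergence.
\end{proof}

In three dimensions $\delta$ will be fixed, while the span $b\ge1$ will be large. Put
$$
\ell_z=\sqrt{\eta\la x\ra},\qquad\ell_y=\sqrt{b^2+\eta\la x\ra},\qquad
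\Theta=\frac{\delta b}{\ell_y\ell_z}\,\la y/\ell_y\ra^{-4}\la z/\ell_z\ra^{-4}.
$$
Note that $\Theta\le\la x\ra^{-1/2}$, and that $\iint\Theta\,dy\,dz$ is an absolute multiple of $\delta b$. We decompose $\Xi=\sum_X\Xi^X$ by a dyadic partition of unity, with $\Xi^X$ supported where $\la x\ra\simeq X$.

\begin{lemma}\label{slender}
Assume that, for all $i,j,k\ge0$ and with constants independent of $b$,
\begin{equation}\label{env}
|\partial_x^i\partial_y^j\partial_z^k\Xi|\le C_{ijk}\,\la x\ra^{-i}\ell_y^{-j}\ell_z^{-k}\,\Theta .
\end{equation}
Let $s^0=-\mathbb P'\Xi'$ be the projection computed on each plane $x=\mathrm{const}$. Then $v\in L^3\cap L^\infty$, $\nabla v\in L^2$ and, uniformly in $b$,
\begin{equation}\label{sbounds}
|s|\le C\la x\ra^{-1/2},\qquad|\partial_xs|\le C\la x\ra^{-3/2},\qquad|s-s^0|\le C\la x\ra^{-7/8}.
\end{equation}
A piece $\Xi^X$ with $X\gg\la x\ra$ contributes $O(1/X)$ to $s$ and $\nabla s$ at $x$. On any plane where $\Xi_2=0$ one has $|s^0|\le C\la x\ra^{-1/2}(\ell_z/\ell_y)^{3/4}$, with $C$ depending only on $\delta$ and on the bounds \eqref{env} on that plane.
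\end{lemma}

\begin{proof}
By \eqref{env}, $\Xi\in L^3$ and $\nabla\Xi\in L^2$, and $\mathbb P$ is bounded on these spaces. Moreover,
$$
|\widehat{\Xi^X}(\xi)|\le CX^{-1/2}\,X\ell_y\ell_z\,\la X\xi_1\ra^{-4}\la\ell_y\xi_2\ra^{-2}\la\ell_z\xi_3\ra^{-2},
$$
with $\ell_y,\ell_z$ evaluated at $X$. The map $\Xi\mapsto s$ has a bounded symbol, and the symbol of $\Xi\mapsto s-s^0$ is bounded by $C|\xi_1|/|\xi|\le C|\xi_1/\xi_3|^{3/4}$. Integration in $\xi$ gives \eqref{sbounds} for the finitely many pieces with $X\simeq\la x\ra$.

The other pieces do not contribute to $s^0$ at $x$, and they act on $s$ through a kernel homogeneous of degree $-3$. We integrate this kernel in $y$ and use $\int\sup_y\Theta\,dz\le C$. The contributions to $s$ and $\nabla s$ are then bounded by $CX\max\{X,\la x\ra\}^{-2}$ and $CX\max\{X,\la x\ra\}^{-3}$, and these can be summed.

Finally, the symbol of $\mathbb P'$ applied to $e_3$ is bounded by $C|\xi_2/\xi_3|^{3/4}$. The last claim follows from the same Fourier estimate in two variables.
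\end{proof}

\section{From Brinkman flows to the Navier-Stokes boundary-value problem}\label{bvp}

\begin{definition}\label{dissipative}
A smooth pair $(\bar u,\bar p)$ on $\R^3$ is a \textbf{dissipative flow} if:
\begin{itemize}
\item $\bar u$ is solenoidal and $\inf|\bar u|>0$;
\item $\bar v=\bar u-e_1$ belongs to $L^3\cap L^\infty$, and $\nabla\bar v\in L^2$;
\item the residual $\cR$ belongs to $L^1\cap L^\infty$, never vanishes, and makes everywhere an angle at most $\kappa_0/4$ with $\bar u$.
\end{itemize}
\end{definition}

No smallness, stability or nondegeneracy is required in the following statement.

\begin{theorem}\label{realization}
For every dissipative flow and every $\eps>0$ there exist an obstacle $K$ and a solution $u$ of \eqref{ns} such that
$$
\Big|F_K(u)-\int_{\R^3}\cR\Big|\le\eps .
$$
\end{theorem}

\begin{proof}
By rescaling we may assume that $\eta=1$. We may also take $\eps$ as small as needed.

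\smallskip\noindent
\textit{Step 1: the family of obstacles.} Since $\bar v\in L^3$, the map $g\mapsto|\bar v|g$ is compact from $\mathcal V$ to $L^2$. Approximating it by an operator of finite rank, we find fields $\phi_1,\dots,\phi_k\in C_c^\infty(\R^3)$ such that $c(g)=(\int\phi_j\cdot g)_j\in\R^k$ satisfies $\||\bar v|g\|_2\le\frac1{12}\|\nabla g\|_2+|c(g)|$. Thus
\begin{equation}\label{garding}
\Big|\int(g\cdot\nabla)g\cdot\bar v\Big|\le\frac13\|\nabla g\|_2^2+|c(g)|^2\qquad\forall g\in\mathcal V .
\end{equation}
Put $a=\bar u/|\bar u|$ and $S(d)=d\otimes a+a\otimes d-(d\cdot a)\,a\otimes a$. This matrix is symmetric, $S(d)a=d$ and $|S(d)|\le3|d|$. Define
$$
M_c=\frac{|\cR|}{|\bar u|}\left[I+S\Big(\frac{\cR}{|\cR|}-a\Big)\right]+\frac2{|\bar u|}\sum_jc_jS(\phi_j),\qquad\text{so that}\qquad M_c\bar u=\cR+2\sum_jc_j\phi_j .
$$
For small $\eps$ and $|c|\le\eps$, the field $M_c$ takes values in $\mathcal M$ and is bounded in $L^{6/5}(\R^3)$. Choose a ball $B_\rho$ containing the supports of the $\phi_j$, outside which $\cR$ has norm at most $\eps^2$ in $L^1$ and in $L^{6/5}$. Apply Lemma \ref{holes} with $\varphi\in\{\bar u,e_1,e_2,e_3\}$.

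For $L\ge\rho+3$ and $\theta\in[0,1]$ we look for $g\in V(B_L)$ such that $u=\bar u+g$ vanishes on $K=K_{n,\theta c(g)}$ and
\begin{equation}\label{homotopy}
\int\big[\nabla u\cdot\nabla\varphi+(u\cdot\nabla)u\cdot\varphi\big]+2(1-\theta)\,c(g)\cdot c(\varphi)=0\qquad\forall\varphi\in V(B_L\setminus K).
\end{equation}
We consider only solutions for which $|c(g)|\le\eps$ or $\theta=0$. At $\theta=1$ there is no external force.

\smallskip\noindent
\textit{Step 2: a priori bounds.} Let $\zeta=\zeta_{n,\theta c(g)}$ be the field associated with $\bar u$. Then $\psi=g+\zeta$ is an admissible test function, and $u=\bar u-\zeta+\psi$. We use \eqref{res} and Lemma \ref{holes}(i), and integrate by parts the term containing $(\bar u-\zeta)\cdot\nabla\zeta$. This gives
$$
\|\nabla\psi\|_2^2-\int(\psi\cdot\nabla)\psi\cdot(\bar v-\zeta)+2(1-\theta)|c(\psi)|^2=\int\cR\cdot\psi+\int\nabla\zeta\cdot\nabla\psi+o(1)\|\nabla\psi\|_2 ,
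$$
where $o(1)\to0$ as $n\to\infty$, uniformly in $L$ and $\theta$. By \eqref{garding} and $\|\zeta\|_3\to0$, for large $n$,
\begin{equation}\label{energy}
\frac12\|\nabla\psi\|_2^2+(1-2\theta)|c(\psi)|^2\le\int\cR\cdot\psi+\int\nabla\zeta\cdot\nabla\psi+o(1)\|\nabla\psi\|_2 .
\end{equation}
Hence $\|\nabla g\|_2<C_0$, with $C_0$ independent of $n,L,\theta$.

Take any sequence of such solutions with $n\to\infty$. Along a subsequence, $\theta$ converges and $\psi\rightharpoonup g_\infty$ in $\mathcal V$; put $c=c(g_\infty)$. By Lemma \ref{holes}(ii),
$$
\int\nabla\zeta\cdot\nabla\psi\longrightarrow-\int_{B_\rho}M_{\theta c}\,\bar u\cdot g_\infty=-\int_{B_\rho}\cR\cdot g_\infty-2\theta|c|^2 .
$$
Therefore \eqref{energy} yields
$$
\frac12\|\nabla g_\infty\|_2^2+|c|^2\le\int_{\R^3\setminus B_\rho}\cR\cdot g_\infty,\qquad\text{and so}\qquad\|\nabla g_\infty\|_2+|c|\le C\eps^2 .
$$
If $\theta=1$ along the sequence, choose $q_i$ in \eqref{force} supported in $B_{\rho+3}$ and equal to $e_i$ on $B_{\rho+2}$. Test \eqref{homotopy} with $q_i-\zeta^i$, where $\zeta^i$ is the field associated with $e_i$. Again by Lemma \ref{holes},
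$$
F_K(u)\cdot e_i=-\int\big[\nabla u\cdot\nabla\zeta^i+(u\cdot\nabla)u\cdot\zeta^i\big]\longrightarrow\int_{B_\rho}M_c(\bar u+g_\infty)\cdot e_i=\int_{\R^3}\cR\cdot e_i+O(\eps^2).
$$
These constants are independent of $\eps$ and $\rho$. We may thus fix $n$ so large that, for all $L$ and $\theta$, every solution under consideration satisfies $|c(g)|<\eps$ and, if $\theta=1$, also $|F_K(u)-\int\cR|\le\eps$.

\smallskip\noindent
\textit{Step 3: existence.} Let $\mathcal U=\{g\in V(B_L)\ |\ |c(g)|<\eps,\ \|\nabla g\|_2<C_0\}$. For $g\in\overline{\mathcal U}$, define $T_\theta(g)$ by solving the Stokes problem obtained from \eqref{homotopy} by freezing the obstacle, the convective term and $c(g)$. The obstacles move by diffeomorphisms, so the orthogonal projections onto $V(B_L\setminus K_{n,c})$ are strongly continuous in $c$. It follows that $T_\theta$ is a continuous compact homotopy. By Step 2 it has no fixed point on $\partial\mathcal U$.

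The map $T_0$ is defined on all of $V(B_L)$, and all its fixed points lie in $\mathcal U$. The computation leading to \eqref{energy} also bounds the solutions of $g=\lambda T_0(g)-(1-\lambda)\zeta_{n,0}$, uniformly for $\lambda\in[0,1]$. Hence the Leray-Schauder degree of $I-T_0$ on $\mathcal U$ is one, and $T_1$ has a fixed point $g_L\in\mathcal U$.

Finally, let $L\to\infty$ along a sequence for which $g_L\rightharpoonup g$ in $\mathcal V$. Then $\bar u+g$ solves \eqref{ns} for the obstacle $K_{n,c(g)}$. The estimate of the force passes to the limit, because \eqref{force} is weakly continuous.
\end{proof}

\section{Construction of a lifting flow}\label{construction}

\subsection{The boundary layer}

Let $G(r)=(1+r^2)^{-2}$, and let $E_x(Z)=(4\pi x)^{-1/2}e^{-Z^2/4x}$ be the heat kernel. For a function $w(x,Z)$ and $\sigma\in(0,1]$, the residual of the velocity $1-\sigma w$ in the Prandtl equation is
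$$
F_\sigma=\sigma\big[(1-\sigma w)w_x+Ww_Z-w_{ZZ}\big],\qquad\text{where}\quad W=\sigma\int_0^Zw_x .
$$
All the constants in the next lemma are absolute.

\begin{lemma}\label{layer}
There exist a smooth function $\ell(x)\simeq(1+\max\{x,0\})^{1/2}$, numbers $\kappa,X_0>0$, an interval $J\subset(2,X_0)$, and a smooth function $w:\R^2\to(0,1]$, even in $Z$, such that the following hold with
$$
\sm(x,Z)=e^{\kappa\min\{x,0\}}\,\ell^{-7/2}\,\la Z/\ell\ra^{-4}.
$$
\begin{itemize}
\item[(i)] For $x\le X_0$, $w=A(x)G(Z/\ell)$, with $0<A\le1$ and $A=1$ on $J$. For $x\ge X_0$, $w<1/2$ and $w_x-w_{ZZ}\simeq\sm$.
\item[(ii)] $|\partial_x^i\partial_Z^jw|\le C_{ij}\,\ell^{5/2-2i-j}\,\sm$, and $|w_Z|\le C\la Z\ra^{-1}\sm$ for $x$ in any half-line $(-\infty,X]$, with $C=C(X)$.
\item[(iii)] $F_\sigma\simeq\sigma\sm$, uniformly in $\sigma\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w=AG(Z/\ell)$ put $a=\sigma A$, $r=|Z|/\ell$ and $I(r)=\int_0^rG$. A direct computation gives
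$$
\frac{F_\sigma}{\sigma A}=\frac{A'}AP_1+\frac{\ell\ell'P_2-G''}{\ell^2},\qquad P_1=(1-aG)G-a|G'|I,\qquad P_2=|G'|(r-aI).
$$
For $a\in[0,1]$ we have $|P_1|+|P_2|+|G''|\le CG$. There is $a_0\in(0,1)$ such that $P_1\ge G/2$ for $a\le a_0$. Moreover, $P_2\ge|G'|(r-I)\ge0$, this lower bound is comparable to $G$ away from $r=0$, and $-G''>0$ near $r=0$. Hence $\Lambda P_2-G''\simeq G$, uniformly in $a$, for some large $\Lambda$.

Choose $\ell\ge1$ nondecreasing, constant for $x\le0$ and equal to $\sqrt{2\Lambda x}$ for $x\ge1$. Choose $A$ as follows. On $(-\infty,1]$ it is a multiple of $e^{\kappa x}$, with $\kappa$ large. On $(-\infty,2]$ it is nondecreasing and at most $a_0$. On $[2,\infty)$ it satisfies $|A'|\le\eps_0A/\ell^2$, with $\eps_0$ small. In each of these regions $F_\sigma\simeq\sigma A\ell^{-2}G$. Since $\int^\infty\ell^{-2}dx=\infty$, we can let $A$ rise to $1$, stay there on an interval $J$, and then decrease to any prescribed constant $a_1>0$, which it keeps for $x\ge X_0$.

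For $x\ge X_0$ we modify $w$. Let $T=x/X_0$, and let $0<\vartheta(T)\le1$ be smooth, equal to $1$ for $T\le2$ and to $T^{-3/4}$ for $T\ge3$. Solve
$$
w_x-w_{ZZ}=a_1\vartheta(T)\,(\partial_x-\partial_Z^2)G(Z/\ell),\qquad w=a_1G(Z/\ell)\ \text{ at }x=X_0 .
$$
The source equals $a_1\vartheta\ell^{-2}(\Lambda r|G'|-G'')\simeq a_1T^{-3/4}\ell^{-2}G$. By comparison, $0<w\le a_1$. For $\bar x<x$, convolution with $E_{x-\bar x}$ maps $\ell^{-1}G(\cdot/\ell)$ at $\bar x$ to at most $C$ times the same function at $x$. In Duhamel's formula we place the derivatives on the kernel when $\bar x\le x/2$, and on the source otherwise. This gives
$$
|\partial_x^i\partial_Z^jw|\le C_{ij}\,a_1T^{-1/2}\ell^{-2i-j}G(Z/\ell),
$$
and by scaling these constants do not depend on $a_1$ or $X_0$. The quadratic terms in $F_\sigma/\sigma$ are thus bounded by $Ca_1^2T^{-1}\ell^{-2}G$, which is less than half of the source if $a_1$ is small. Fixing $a_1$ proves (i), (iii) and the first part of (ii). The second part follows by placing the derivative on the data and on the source, since $|G'|\le C\la r\ra^{-5}$.
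\end{proof}

\subsection{The wing section}

Fix $\gamma\in C_c^\infty(J)$ with $\gamma\ge0$ and $\int\gamma=1$, and put $\Gamma(x)=\int_{-\infty}^x\gamma$. The parameters $(\sigma,\tau)$ will range in
$$
\mathcal P=\{(\sigma,0)\ |\ 0<\sigma\le1\}\cup\{(1,\tau)\ |\ 0\le\tau\le1\}.
$$
Given $N\ge1$ and a camber line $h\in C_c^\infty(\R)$, consider the plane defect
\begin{equation}\label{section}
\Xi^{\rm pl}=\big(\sigma w(x,\tZ),\ 0,\ \tau N\Gamma(x)E_x(Z)\big),\qquad\tZ=Z-\tau h(x).
\end{equation}
In this subsection $w$, $W$, $F_\sigma$ and $\sm$ are evaluated at $(x,\tZ)$.

\begin{proposition}\label{wing}
Let $N\ge1$ and $\eps\in(0,1)$. There exist $\delta>0$, $h\in C_c^\infty(\R)$, and $\varrho\in C_c^\infty(\R)$ with $\varrho\ge0$ and $\int\varrho=1$, having the following property. The plane flow generated by \eqref{section} can be modified by adding a solenoidal velocity $u^\sharp$ and a pressure $-q$ so that, on $\R^2\times\mathcal P$,
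\begin{equation}\label{cone}
\inf|u|>0,\qquad|\cR-\cR_*|\le\eps|\cR_*|,\qquad\angle(u,\cR_*)\le\eps,
\end{equation}
where
$$
\cR_*=F_\sigma\,e_1+\tau N\gamma(x)\varrho(\tZ)\,e_3 .
$$
Both corrections are smooth in $(x,Z,\sigma,\tau)$. The field $u^\sharp$ has compact support and vanishes for $\sigma\le1/4$. The function $q$ vanishes for $x\notin J$ and for $\tau=0$, and has Gaussian decay in $Z$.
\end{proposition}

\begin{proof}
\textit{Step 1: the camber.} Let
$$
H(x)=-\frac N{2\pi}\,\mathrm{p.v.}\!\int\frac{\gamma(\bar x)}{x-\bar x}\,d\bar x
$$
be the vertical velocity induced by the bound vortex. For large $X_1$, let $h$ be $\int_0^xH$ multiplied by a smooth function of $\log|x|/\log X_1$ which equals $1$ for $|x|\le X_1$ and $0$ for $|x|\ge X_1^2$. Then $|h^{(i)}|\le C_iN\la x\ra^{-i}$ for $i\ge1$, uniformly in $X_1$. Hence Lemma \ref{thin} applies to both components of $\partial_x\Xi^{\rm pl}$, with constants depending only on $N$.

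Since $w$ is even and $\int\partial_x\Xi^{\rm pl}_3\,dZ=\tau N\gamma$, formula \eqref{plane} gives
$$
\delta^{-1}s_3\longrightarrow W-\tau h'\sigma w+\tau H\qquad\text{as }\delta\to0 .
$$
Consequently $\beta\doteq\delta^{-1}s_3-W-\tau h'(1-\sigma w)$ satisfies $|\beta|\le C(N)\la x\ra^{-7/8}$. Moreover, for $|x|\le X_1$, it tends to zero locally uniformly with all derivatives.

Insert \eqref{section} into \eqref{master}. By Lemmas \ref{thin} and \ref{layer}(ii), the terms $\delta^2\partial_x^2\Xi$, $s_1\partial_x\Xi_1$, $\Xi_1\partial_xs$ and $\curl\Xi'\times s$ are all $O(\delta)\sigma\sm$, with a constant depending on $N$ and $X_1$. Here we use that $\sigma=1$ whenever $\tau\neq0$. We are left with
$$
\cR=(F_\sigma+\sigma\beta w_Z)\,e_1+\tau N\gamma E_x(Z)\,e_3+O(\delta)\sigma\sm .
$$
For $|x|\ge X_1$ we have $|\beta w_Z|\le C(N)|x|^{-1/8}\sm$. We fix $X_1>X_0$ so that $|\sigma\beta w_Z|\le\eps F_\sigma/2$ there, enlarging it if necessary so that $\{w\ge1/2\}\subset\{|x|<X_1\}$. For $|x|\le X_1$, the bound $|w_Z|\le C\la\tZ\ra^{-1}\sm$ shows that $\beta w_Z=o(1)\sm$, uniformly as $\delta\to0$.

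\smallskip\noindent
\textit{Step 2: the velocity in the core.} The field $u^P=\big(1-\sigma w,\,0,\,\delta W+\delta\tau h'(1-\sigma w)\big)$ is solenoidal, and $u-u^P=(s_1,0,\delta\beta)$. Thus $u-u^P=(\partial_Z\Psi,0,-\delta\partial_x\Psi)$, where $\Psi$, normalized to vanish at the origin, tends to zero with all derivatives locally in $\{|x|\le X_1\}$.

Let $\chi(x,\tZ,\sigma)$ be a cut-off which equals $1$ near the compact set $\Sigma=\{\sigma w\ge1/2\}$ and is compactly supported in $\{|x|<X_1,\ \sigma>1/4\}$. Put
$$
u^\sharp=(\partial_Z\Psi^\sharp,0,-\delta\partial_x\Psi^\sharp),\qquad
\Psi^\sharp=\chi\left(-\Psi+\frac{2\delta^4}{\ell^2}\tZ-\frac{\tau N\delta}{2\pi}\,\Gamma\right).
$$
All derivatives of $\Psi^\sharp$ in $(x,Z)$ are $o(1)$, and the vertical velocity is $O(\delta)$. Therefore adding $u^\sharp$ changes $\cR$ by $o(1)\sigma\sm$.

Outside $\Sigma$ the new velocity satisfies $u_1\ge1/2-o(1)$ and $u_3=O(\delta)$. On $\Sigma$ we have $|W|\le C(|A'||\tZ|+|\tZ|^3)$, and $A'^2\le C(1-A)$ because $A$ is smooth and at most $1$. Hence $|W|\le C(1-\sigma w)$, and so
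\begin{equation}\label{core}
u_1=1-\sigma w+\frac{2\delta^4}{\ell^2}>0,\qquad u_3=\frac{\tau N\delta^2}{2\pi}\,\gamma+O(\delta)\,u_1\qquad\text{on }\Sigma .
\end{equation}
In particular $\inf|u|>0$.

\smallskip\noindent
\textit{Step 3: moving the load into the core.} Let $\varrho(Z)$ be the function $\delta^2/[\pi(Z^2+\delta^4)]$, cut off between $|Z|=\sqrt\delta$ and $|Z|=2\sqrt\delta$, and normalized to have integral one. The normalizing factor tends to $1$. Define
$$
q=\delta\tau N\gamma(x)\int_{-\infty}^Z\big[\varrho(\bar Z-\tau h(x))-E_x(\bar Z)\big]\,d\bar Z .
$$
Adding $\nabla q$ to $\cR$ replaces $E_x(Z)$ by $\varrho(\tZ)$ in the third component. The other contribution satisfies $|\partial_xq|\le C\delta\tau(\sm+\gamma\varrho)$. This proves the second claim in \eqref{cone} for small $\delta$.

For the last claim, first let $x\in J$, $\sigma=1$ and $|\tZ|\le\sqrt\delta$. Since $G''(0)=-4$, we have
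$$
F_1=4\ell^{-2}(1+o(1)),\qquad u_1=2\ell^{-2}(\tZ^2+\delta^4)(1+o(1)).
$$
Neglect the term $O(\delta)u_1$ in \eqref{core}, which rotates $u$ by an angle $O(\delta)$. Then the slopes of $\cR_*$ and of $u$ are both equal to
$$
(1+o(1))\,\frac{\tau N\gamma\,\delta^2\ell^2}{4\pi(\tZ^2+\delta^4)} .
$$
The angle between the two vectors therefore tends to zero uniformly. At all other points, both $\cR_*$ and $u$ make an angle $O(\delta)$ with $e_1$.
\end{proof}

\subsection{Finite span and trailing vortices}

\begin{theorem}\label{flow}
There is an absolute constant $C_*$ with the following property. For every $N\ge1$ there exist $\eta=\delta^2>0$, $b\ge1$ and a dissipative flow such that
$$
C_*^{-1}\le\frac1{\delta b}\int_{\R^3}\cR\cdot e_1\le C_*,\qquad\left|\frac1{\delta b}\int_{\R^3}\cR\cdot e_3-N\right|\le\frac12 .
$$
\end{theorem}

\begin{proof}
Let $\eps$ be small compared with $\kappa_0$ and $1/N$, and apply Proposition \ref{wing}. From now on, constants may depend on $N$, $\eps$ and $\delta$ unless they are called absolute, but they never depend on $b$.

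Fix $\tau\in C_c^\infty(-1,1)$ with $0\le\tau\le1$ and $\int\tau=1$. Fix a smooth function $0<\sigma\le1$, equal to $1$ on $[-1,1]$ and to $Y^{-4}$ for large $|Y|$. We regard $\Xi^{\rm pl}$, $u^\sharp$ and $q$ as functions on $\R^3$ by taking the parameters $(\sigma(y/b),\tau(y/b))\in\mathcal P$. The field $u^\sharp$ is still solenoidal, since it has no second component. Put
$$
t=\frac{\eta x}{b^2}.
$$
We will choose small numbers $t_0$ and $t_1$, then a large number $X_2$, and finally a large span $b$.

\smallskip\noindent
\textit{Step 1: the near wake.} Let $f_2$ be the function $x^{-1}t^{1/4}(1+t)^{-1/2}\Theta$, cut off so that it vanishes for $x\le1$ and is unchanged for $x\ge2$. Its integral over $\R^3$ is at most an absolute multiple of $\delta b$. Solve $(\partial_x-\eta\partial_z^2)w_2=f_2$ with $w_2=0$ for $x\le1$, and put
$$
\Xi^{\rm near}=\Xi^{\rm pl}+w_2e_1 .
$$
By Lemma \ref{layer} and Duhamel's formula, $\Xi^{\rm near}$ satisfies \eqref{env} for $t\le1$, and $w_2$ does so with an additional factor $t^{1/4}$. Beyond the support of $h$ we have
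$$
(\partial_x-\eta\partial_z^2)\,\Xi^{\rm near}=(f_1+f_2)e_1,\qquad f_1=\sigma(w_x-w_{ZZ})\simeq x^{-5/4}\Theta\quad\text{for }t\le1 .
$$
Introduce the cross-flow operator
$$
\mathcal E[\Xi]=(\partial_x-\eta\Delta')\Xi+(s^0\cdot\nabla'\Xi_1)e_1+(\partial_y\Xi_3-\partial_z\Xi_2)\,e_1\times s^0,\qquad s^0=-\mathbb P'\Xi' .
$$
The last assertion of Lemma \ref{slender} gives $|s^0|\le Cx^{-1/2}t^{3/8}$ for $\Xi^{\rm near}$. Also $\eta\partial_y^2\Xi^{\rm near}=O(t/x)\Theta$. Therefore, beyond the support of $h$ and for $t\le1$,
\begin{equation}\label{near}
\big|\mathcal E[\Xi^{\rm near}]-(f_1+f_2)e_1\big|\le Cx^{-1}t^{3/8}\Theta\le Ct^{1/8}f_2 .
\end{equation}
We fix $t_0\in(0,1/2)$ so that $Ct_0^{1/8}\le\eps$.

\smallskip\noindent
\textit{Step 2: the far wake.} For $t\ge t_0$ we solve
\begin{equation}\label{far}
\mathcal E[\Xi^{\rm far}]=f_2e_1,\qquad\Xi^{\rm far}=\Xi^{\rm near}\ \text{ at }t=t_0 .
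\end{equation}
Use the variables $t$ and $\xi=(y,z)/b$, and write $\Xi^{\rm far}=(\delta/b)\Upsilon$ and $s^0=(\eta/b)\mathsf s$. Applying $\mathbb P'$ to the transversal part of \eqref{far} shows that $\mathsf s$ must solve the planar Navier-Stokes equations with unit viscosity. Its initial vorticity is $-\delta^{-1}N\tau'(\xi_1)E_{t_0}(\xi_2)$, a Schwartz function with zero mean which does not depend on $b$.

Let $\mathsf s$ be this solution and $\omega$ its vorticity. By \cite{gallaywayne}, for zero-mean initial vorticity of any size and every $k>2$, the function $t\,\omega(t,\sqrt t\,\cdot)$ is $O(t^{-1/2})$ in $L^2(\la\xi\ra^{2k}d\xi)$ as $t\to\infty$. Parabolic regularity and the Biot-Savart law then give
$$
|\partial_t^i\nabla^j\omega|\le Ct^{-3/2-i-j/2}\la|\xi|/\sqrt t\ra^{-8},\qquad|\partial_t^i\nabla^j\mathsf s|\le Ct^{-1-i-j/2}\qquad(t\ge t_0).
$$
Once $\mathsf s$ is known, \eqref{far} is linear. Put $\widehat\Theta=t^{-1}\la\xi_1/\sqrt t\ra^{-4}\la\xi_2/\sqrt t\ra^{-4}$. The field $\Upsilon'$ solves the heat equation with a source which is a constant multiple of $\omega\,e_1\times\mathsf s=O(t^{-3/2})\widehat\Theta$. Uniqueness for the heat equation ensures that its projection is the prescribed one. The component $\Upsilon_1$ solves
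$$
\partial_t\Upsilon_1+\mathsf s\cdot\nabla\Upsilon_1-\Delta\Upsilon_1=O(t^{-5/4})\widehat\Theta .
$$
The data at $t_0$ and their derivatives are $O(\widehat\Theta)$, uniformly in $b$. The heat flow from time $\bar t$ to time $t$ maps $\widehat\Theta(\bar t)$ to at most $C\widehat\Theta(t)$, and its gradient costs a factor $(t-\bar t)^{-1/2}$. Thus $\Upsilon'=O(\widehat\Theta)$, while $\phi(t)=\sup_\xi|\Upsilon_1|/\widehat\Theta$ satisfies
$$
\phi(t)\le C+C\int_{t_0}^t(t-\bar t)^{-1/2}\,\bar t^{\,-1}\phi(\bar t)\,d\bar t .
$$
The integral of this kernel tends to zero as $t\to\infty$, so Gronwall's inequality shows that $\phi$ is bounded. Parabolic estimates at scale $\sqrt t$ bound the derivatives. Hence $\Xi^{\rm far}$ satisfies \eqref{env}.

Define $\Xi=(1-\vartheta)\Xi^{\rm near}+\vartheta\,\Xi^{\rm far}$, where $\vartheta(t)$ is smooth, increases from $0$ to $1$ on $[t_0,t_0+t_1]$, and satisfies $|\vartheta'|\le2/t_1$. At $t=t_0$ the two defects agree, and the difference of their $x$-derivatives is $\mathcal E_0\doteq\mathcal E[\Xi^{\rm near}]-f_2e_1$. By Taylor's formula, on the transition interval,
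$$
\mathcal E[\Xi]-f_2e_1=\big(1-\vartheta-(t-t_0)\vartheta'\big)\,\mathcal E_0\big|_{t=t_0}+O(t_1)f_2 .
$$
On that interval $f_1/f_2\to0$ as $b\to\infty$. By \eqref{near}, the right-hand side is at most $4\eps f_2$ if $t_1$ is small and $b$ is large. We fix such a $t_1$. The defect $\Xi$ is smooth and satisfies \eqref{env} on $\R^3$. Our flow is
$$
\bar u=e_1-\mathbb P\Xi+u^\sharp,
$$
with the pressure used in \eqref{master}, minus $q$.

\smallskip\noindent
\textit{Step 3: the region $x\ge X_2$.} Take $X_2$ beyond the supports of $h$, $u^\sharp$ and $q$. In this region put
$$
\cR_*=(f_1+f_2)e_1\ \text{ for }t\le t_0,\qquad\cR_*=f_2e_1\ \text{ for }t>t_0 .
$$
Then $|\cR_*|\ge C^{-1}x^{-5/4}\Theta$, and Steps 1 and 2 give $|\mathcal E[\Xi]-\cR_*|\le4\eps|\cR_*|$. By \eqref{master}, the difference $\cR-\mathcal E[\Xi]$ consists of terms bounded by multiples of
$$
|\partial_x^2\Xi|,\qquad(|\Xi|+|s|)\,|\partial_x\Xi|,\qquad|\Xi|\,|\partial_xs|,\qquad|s-s^0|\,|\nabla'\Xi| .
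$$
By \eqref{env} and \eqref{sbounds}, all of them are $O(x^{-11/8})\Theta$. Moreover $|\bar u-e_1|\le Cx^{-1/2}$. We can therefore fix $X_2$, independently of $b$, so that \eqref{cone} holds in this region with $5\eps$ in place of $\eps$.

\smallskip\noindent
\textit{Step 4: the region $x\le X_2$.} Here $\cR_*$ is the field of Proposition \ref{wing}. Let $s^{\rm pl}$ be the plane field \eqref{plane} with parameters $(\sigma(y/b),\tau(y/b))$. We claim that, as $b\to\infty$, $s-s^{\rm pl}$ and its first derivatives tend to zero uniformly on every slab $|x|\le X$.

Indeed, in the variables $(x,y/b,z)$, each fixed dyadic piece of $\Xi$ converges to the corresponding piece of $\Xi^{\rm pl}$, with all derivatives and with integrable weights. The symbol of $\mathbb P$ evaluated at $(\xi_1,\xi_2/b,\xi_3)$ converges almost everywhere to the plane symbol. Dominated convergence thus applies to each piece. The remote pieces are uniformly negligible by Lemma \ref{slender}, and the same kernel estimate applies to $s^{\rm pl}$. This proves the claim. Since both $s$ and $s^{\rm pl}$ decay uniformly as $x\to-\infty$, together with their $x$-derivatives, the convergence of these quantities is uniform on $\{x\le X_2\}$.

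In this region $\Xi$, $q$ and $u^\sharp$ are $O(\sigma\sm)$ with their derivatives, each derivative in $y$ gains a factor $1/b$, and $w_2$ and $f_2$ are $O(b^{-1/2})\sigma\sm$. By \eqref{master}, the residual differs from that of the plane flow by $o(1)\sigma\sm$. The velocity differs from the plane velocity by $o(1)$. Since $|\cR_*|\ge F_\sigma\simeq\sigma\sm$ and the plane velocity stays away from zero, \eqref{cone} holds here with $2\eps$ in place of $\eps$, provided that $b$ is large.

\smallskip\noindent
\textit{Step 5: conclusion.} Steps 3 and 4, together with Lemma \ref{slender}, show that the flow is dissipative. By Lemma \ref{layer}, $F_\sigma$ and $f_1$ are comparable to $\sigma\sm$, with absolute constants, and the shift by $\tau h$ does not affect their integrals. Recalling the bound on $\int f_2$, and that $\gamma$, $\varrho$ and $\tau$ have integral one, we find
$$
\int_{\R^3}\cR_*=\delta b\,(d,0,N),\qquad\int_{\R^3}|\cR_*|\le\delta b\,(d+N),
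$$
where $d$ lies between two absolute positive constants. Since $|\cR-\cR_*|\le5\eps|\cR_*|$, the stated bounds follow if $\eps N$ was chosen small enough.
\end{proof}

\section{On the lift and the drag of the obstacle}\label{forces}

We can now prove the main result of the article.

\begin{theorem}\label{main}
For every viscosity $\eta>0$ and every $N>0$ there exist a smooth obstacle $K\subset\R^3$, diffeomorphic to a closed ball, and a solution $u$ of \eqref{ns} such that
$$
\mathcal L_K(u)>N\,\mathcal D_K(u)>0 .
$$
\end{theorem}

\begin{proof}
Apply Theorem \ref{flow} with a number $N_1>2C_*N+1$, and then Theorem \ref{realization} with a sufficiently small $\eps$. For the viscosity $\delta^2$ we obtain an obstacle and a solution satisfying
\begin{equation}\label{final}
\frac{\delta b}{2C_*}\le\mathcal D_K(u)\le2C_*\,\delta b,\qquad|\mathcal L_K(u)-N_1\delta b|\le\delta b .
\end{equation}
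This gives the claim for that viscosity. The dilated field $u(\lambda\,\cdot)$ solves \eqref{ns} for the obstacle $K/\lambda$ and the viscosity $\delta^2/\lambda$. Both forces are multiplied by $\lambda^{-2}$, so their ratio is unchanged, and we choose $\lambda=\delta^2/\eta$.
\end{proof}

\begin{remark}
The estimates \eqref{final} agree with classical wing theory. The lifting part of the flow has chord of order one and span of order $b$. The drag is of order $b\sqrt\eta$, the order of laminar friction on a plate of that size. By \eqref{section}, with $N_1$ in place of $N$, the section at $y$ carries the bound circulation $N_1\delta\,\tau(y/b)$. Up to a relative error $1/N_1$, the lift is the integral of this circulation along the span, as predicted by the Kutta-Joukowski formula.
\end{remark}

\begin{remark}
Theorem \ref{main} is an existence result. We do not claim that the solution is unique or stable, and we give no estimate of the diameter of $K$ in terms of $N$. The sparse part of the obstacle extends far into the wake, and its contribution to the drag is included in \eqref{final}. Whether \eqref{sup} remains true within a class of conventional shapes, such as convex obstacles, is left open.
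\end{remark}

\end{document}
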